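\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{situation}[theorem]{Situation}
\newtheorem*{problemintro}{Problem}

\renewcommand{\O}{\mathcal{O}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shN}{\mathcal{N}}
\newcommand{\shR}{\mathcal{R}}
\newcommand{\shS}{\mathcal{S}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\fom}{\mathfrak{m}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
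\newcommand{\gr}{+\mathrm{gr}}
\newcommand{\lra}{\longrightarrow}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title[Tight closure from the viewpoint of one fiber]
{Tight Closure over Elliptic Curves\\ from the Viewpoint of One Fiber}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

This paper gives a short proof of the theorem with which H.~Brenner's
habilitation thesis \cite{habil} concludes: in the cone over an elliptic
curve of positive characteristic, a homogeneous primary ideal has the same
tight closure and plus closure. We keep Brenner's translation of the question
into the cohomology of a vector bundle, but we need no structure theory for
this bundle. Its place is taken by a linear dependence in one fiber.

\bigskip\noindent
{\em Tight closure and plus closure}

\medskip
Let $R$ denote a Noetherian domain of characteristic $p>0$ and let
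$I=(f_1,\ldots,f_n)$ be an ideal. Following Hochster and Huneke \cite{HH}, an
element $f$ lies in the tight closure $I^*$ if there is $z\neq0$ with
$zf^q\in I^{[q]}=(f_1^q,\ldots,f_n^q)$ for all large powers $q$ of $p$.
It lies in the plus closure $I^+$ if $f\in IS$ for some finite extension
domain $S$. One always has $I^+\subseteq I^*$.

\begin{problemintro}
For which rings and which ideals does $I^*=I^+$ hold?
\end{problemintro}

Smith \cite{smith} proved equality for parameter ideals in excellent local
domains, whereas the example of Brenner and Monsky \cite{BM} shows that it
fails in general. Special ideals in the Fermat cubic were treated by McDermott
\cite{mcdermott} and Singh \cite{singh}. Brenner's theorem
(\cite[Theorem 6.3.3]{habil}, \cite[Theorem 4.3]{elliptic}) covers every
homogeneous $R_+$-primary ideal in a normal cubic cone $R=K[x,y,z]/(F)$ over
an algebraically closed field, with a graded extension $S$.

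Brenner splits the bundle of relations of $f_1,\ldots,f_n$ into indecomposable
summands and shows that one numerical condition on these summands governs both
closures. This uses Atiyah's classification \cite{atiyah}, the ampleness
criterion of Gieseker and Hartshorne, and the description of tight closure by
non-affine torsors. His later proof for curves of any genus \cite{dimtwo}
requires $K=\overline{\mathbb F}_p$ and rests on theorems of Langer and of
Lange and Stuhler about strongly semistable bundles.

\bigskip\noindent
{\em From a bundle to one of its fibers}

\medskip
Let $Y$ be the elliptic curve, $o$ its origin and $\pi$ the multiplication by
$p$. A homogeneous $f\in I^*$ gives a class $c\in H^1(Y,\shS)$, where $\shS$
has rank $r=n-1$, and we have to kill $c$ by a finite map. Suppose that
$\pi^r$ does not kill it. Then Serre duality provides, for $e=0,\ldots,r$, a
linear form on $\pi^{e*}\shS$ which detects $\pi^{e*}c$. All these bundles have
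the same fiber at $o$, and there the $r+1$ forms are linearly dependent. Since
$\pi^*$ is zero on $H^1(Y,\O_Y)$, the dependence yields a form which still
detects the class and which vanishes at $o$ (Proposition \ref{key}). We arrive
at a non-zero class in $H^1(Y,\O_Y(-o))$, and differentiating one rational
function shows that this contradicts $f\in I^*$ (Lemma \ref{negative}).

The whole proof consists of Lemmas \ref{translation}, \ref{mult} and
\ref{negative}, Proposition \ref{key} and the few lines of Theorem \ref{main}.
It starts from the definition of tight closure and makes no distinction between
ordinary and supersingular curves. It uses no decomposition of bundles, no
semistability, no ample vector bundles and no test elements.

Several ingredients are known. The class $c$ and the idea of killing it with
powers of $\pi$ are Brenner's \cite[Lemma 6.1.6]{habil}. He also obtained the
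exponent $n-1$, by means of Atiyah's classification \cite[Remark 1.2]{bounds}.
Lemma \ref{negative} is a form of the strong vanishing theorem for parameters
\cite[Theorem 4.3]{HS}, and its proof by differentials is in the tradition of
that paper and of Tango \cite{tango}. Our contribution is the reduction to rank
one in Proposition \ref{key}.

\bigskip\noindent
{\em Torsors and arbitrary ideals}

\medskip
Two further sections are not needed for the main theorem. In section
\ref{torsors} we recover its geometric form, which says that a torsor over $Y$
is affine unless it contains a projective curve. In section \ref{arbitrary} we
run the same argument on the punctured cone and obtain $I^*=I^+$ for {\em every}
ideal of $R$ (Theorem \ref{all}). Dietz \cite{dietz} removed homogeneity for
$R_+$-primary ideals, and homogeneous ideals reduce to primary ones
\cite[proof of Theorem 4.2]{dimtwo}. We are not aware of an earlier proof for
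all ideals.

\section{Foundations}

\subsection{The cone and its extensions}

The following notation is used throughout.

\begin{situation}\label{sit}
Let $K$ be an algebraically closed field of characteristic $p>0$. Let $R$ be a
normal standard-graded $K$-domain of dimension two such that $Y=\Proj R$ has
genus one, for instance a normal ring $K[x,y,z]/(F)$ with $F$ a cubic form.
Choose an origin $o\in Y$ and let $\pi=[p]:Y\to Y$. This is a finite flat
surjective $K$-morphism with $\pi(o)=o$. Put
$$\shL_e=\pi^{e*}\O_Y(1),\qquad
S_e=\bigoplus_{k\geq0}\Gamma(Y,\shL_e^k).$$
By normality $S_0=R$, and pull-back along $\pi$ gives degree-preserving
inclusions of normal domains $R=S_0\subseteq S_1\subseteq\cdots$. Each $S_e$ is
finite over $R$, since it equals
$\bigoplus_{k\geq0}\Gamma(Y,(\pi^e_*\O_Y)(k))$.
\end{situation}

The graded plus closure $I^{\gr}$ is defined like $I^+$, allowing only graded
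finite extensions. For every $e$ we have
\begin{equation}\label{easy}
IS_e\cap R\ \subseteq\ I^{\gr}\ \subseteq\ I^+\ \subseteq\ I^*.
\end{equation}
For the last inclusion, let $f=\sum s_if_i$ in a finite extension domain $S$.
A linear retraction of the quotient fields gives, after clearing denominators,
an $R$-linear map $\theta:S\to R$ with $\theta(1)\neq0$. Then
$\theta(1)f^q=\sum\theta(s_i^q)f_i^q$ for all $q$.

\begin{remark}
The thesis \cite{habil} writes its results in terms of the solid closure
$I^\star$. For algebras of finite type over a field of positive characteristic
this equals $I^*$ by \cite[Theorem 8.6]{solid}, and the two are identified in
this way in \cite{habil} as well.
\end{remark}

\subsection{Cohomology classes arising from ideal generators}

For a power $q$ of $p$ we write $\shS^{[q]}$ and $c^q$ for the pull-backs of a
sheaf $\shS$ and of a class $c$ under the corresponding power of the absolute
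Frobenius.

\begin{definition}
Let $\shS$ be a coherent sheaf on an integral $K$-variety $X$. A class
$c\in H^1(X,\shS)$ is {\em tightly zero} if there are an invertible sheaf $\shN$
and a section $0\neq z\in\Gamma(X,\shN)$ such that $zc^q=0$ in
$H^1(X,\shS^{[q]}\otimes\shN)$ for all large $q$.
\end{definition}

\begin{remark}\label{functorial}
The image of a tightly zero class under a homomorphism $\varphi:\shS\to\shT$ is
tightly zero, since $z\varphi(c)^q=\varphi^{[q]}(zc^q)$. So is its pull-back
under a dominant morphism $g$ of integral varieties, since $g$ commutes with
the absolute Frobenius and $g^*z\neq0$.
\end{remark}

Let $I=(f_1,\ldots,f_n)$ be $R_+$-primary, with $f_i$ homogeneous of degree
$d_i$. The sheaf of relations $\shR(m)$ is defined by the exact sequence
\begin{equation}\label{presenting}
0\lra\shR(m)\lra\bigoplus_{i=1}^n\O_Y(m-d_i)
\xrightarrow{\,f_1,\ldots,f_n\,}\O_Y(m)\lra0.
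\end{equation}
This sequence splits locally. Hence $\shR(m)$ is locally free of rank $n-1$, and
every pull-back of the sequence is exact. We denote connecting homomorphisms by
$\delta$.

\begin{lemma}\label{translation}
The ideal $I^*$ is homogeneous. For $f\in R_m$ and
$c=\delta(f)\in H^1(Y,\shR(m))$ the following hold.
\begin{enumerate}
\item If $f\in I^*$, then $c$ is tightly zero.
\item If $\pi^{e*}c=0$, then $f\in IS_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $z,g\neq0$ and $zg^q\in I^{[q]}$ for large $q$. Let $z'$ and $g'$
be the lowest non-zero homogeneous components of $z$ and $g$. The lowest
component of $zg^q$ is $z'(g')^q$, and it belongs to the homogeneous ideal
$I^{[q]}$. So $g'\in I^*$, and induction on the number of components shows that
$I^*$ is homogeneous. We also see that $z$ may be taken homogeneous when $g$ is.

(i). The Frobenius pull-back of \eqref{presenting} is the corresponding sequence
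for $f_1^q,\ldots,f_n^q$. For homogeneous $z$ we therefore have
$zc^q=\delta(zf^q)$, which vanishes if $zf^q\in I^{[q]}$.

(ii). Pull \eqref{presenting} back along $\pi^e$. Since
$\delta(\pi^{e*}f)=\pi^{e*}c=0$, there are $s_i\in\Gamma(Y,\shL_e^{m-d_i})$ with
$f=\sum s_if_i$ in $S_e$.
\end{proof}

\section{Cohomology classes over an elliptic curve}

This part concerns only the curve $Y$. We first prove two facts about invertible
sheaves, and then show that they suffice in every rank.

\subsection{The case of rank one}

\begin{lemma}\label{mult}
The map $\pi^*$ is zero on $H^1(Y,\O_Y)$.
\end{lemma}

\begin{proof}
This is standard. Let $\eta\in H^1(Y,\O_Y)$ and let $\mu:Y\times Y\to Y$ be the
addition. The K\"unneth formula gives $\mu^*\eta=p_1^*\eta_1+p_2^*\eta_2$, and
restriction to the two axes shows that $\eta_1=\eta_2=\eta$. Pulling back along
$([k],\mathrm{id})$ we get $[k+1]^*\eta=[k]^*\eta+\eta$. Hence
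$[p]^*\eta=p\eta=0$.
\end{proof}

\begin{lemma}\label{negative}
Let $A$ be a divisor of negative degree on $Y$. Then a tightly zero class
$c\in H^1(Y,\O_Y(A))$ is zero.
\end{lemma}

\begin{proof}
Write $v_P$ for the order at a point $P$ and $A_P$ for the coefficient of $P$ in
$A$. The flasque resolution of $\O_Y(A)$ by rational functions and principal
parts gives
$$H^1(Y,\O_Y(A))=\operatorname{coker}\Bigl(K(Y)\lra
\bigoplus_P K(Y)/\O_Y(A)_P\Bigr).$$
Represent $c$ by a family $(a_P)$ of rational functions, almost all zero. Let
$D\geq0$ be the divisor of the section $z$, and fix $q>2\deg D$ with $zc^q=0$.
The class $zc^q\in H^1(Y,\O_Y(qA+D))$ is represented by $(a_P^q)$. So there is
$g\in K(Y)$ with
$$v_P(g-a_P^q)\geq-qA_P-D_P\quad\text{for all }P.$$
Let $s$ be the largest divisor of $q$ such that $g=h^s$ for some $h\in K(Y)$.
Put $u=q/s$ and $E_P=\lfloor D_P/s\rfloor$. Since $g-a_P^q=(h-a_P^u)^s$, we get
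\begin{equation}\label{root}
v_P(h-a_P^u)\geq-uA_P-E_P\quad\text{for all }P.
\end{equation}

Assume that $u>1$. Then $p$ divides $u$, and $h$ is not a $p$-th power, so
$dh\neq0$. With a local parameter $t$ at $P$ we may write
$h=a_P^u+t^{-uA_P}b$, where $v_P(b)\geq-E_P$. Thus $dh=t^{-uA_P}db$.
Differentiation preserves regularity and raises the order of a pole by at most
one, so $v_P(dh)\geq-uA_P-2E_P$. A canonical divisor on $Y$ has degree zero,
and summing over $P$ gives the contradiction
$$0\ \geq\ -u\deg A-\frac{2\deg D}{s}\ \geq\ \frac{q-2\deg D}{s}\ >\ 0.$$

Therefore $u=1$ and $s=q>\deg D$, so that all $E_P$ vanish. Now \eqref{root} says
that $(a_P)$ is the image of $h$, that is, $c=0$.
\end{proof}

\subsection{Reduction to rank one}

Since $\omega_Y\cong\O_Y$, Serre duality \cite[III.7]{hartshorne} states that the
pairing
$$\Hom(\shS,\O_Y)\times H^1(Y,\shS)\lra H^1(Y,\O_Y)\cong K,\qquad
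(\varphi,c)\longmapsto\varphi(c),$$
is perfect for every locally free sheaf $\shS$.

\begin{proposition}\label{key}
Let $\shS$ be locally free of rank $r$ on $Y$, and let $c\in H^1(Y,\shS)$
satisfy $\pi^{r*}c\neq0$. Then there are a number $0\leq e\leq r$ and a
homomorphism $\chi:\pi^{e*}\shS\to\O_Y(-o)$ with $\chi(\pi^{e*}c)\neq0$.
\end{proposition}

\begin{proof}
The classes $c_j=\pi^{j*}c$ are non-zero for $j=0,\ldots,r$. By Serre duality we
find $\varphi_j:\pi^{j*}\shS\to\O_Y$ with $\varphi_j(c_j)\neq0$. Because
$\pi(o)=o$, the fiber of every $\pi^{j*}\shS$ at $o$ is the same
$r$-dimensional vector space $\shS|_o$. The $r+1$ linear forms $\varphi_j|_o$ on
this space are dependent. So for some $e$ we have
$\varphi_e|_o=\sum_{j<e}\lambda_j\varphi_j|_o$ with $\lambda_j\in K$, where the
sum is empty if $e=0$. The homomorphism
$$\chi=\varphi_e-\sum_{j<e}\lambda_j\,\pi^{(e-j)*}\varphi_j:\
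\pi^{e*}\shS\lra\O_Y$$
vanishes on the fiber at $o$, hence it has values in $\O_Y(-o)$. By Lemma
\ref{mult}, the image of $\chi(c_e)$ in $H^1(Y,\O_Y)$ is
\[
\varphi_e(c_e)-\sum_{j<e}\lambda_j\,\pi^{(e-j)*}\bigl(\varphi_j(c_j)\bigr)
=\varphi_e(c_e)\neq0.\qedhere
\]
\end{proof}

\subsection{Affine torsors}\label{torsors}

The proposition also yields the geometric form \cite[Corollary 6.2.3]{habil} of
Brenner's theorem. We shall not use it later.

\begin{corollary}
Let $\shS$ be locally free of rank $r$ on $Y$, and let $B\to Y$ be the
$\shS$-torsor given by $c\in H^1(Y,\shS)$. The following are equivalent.
\begin{enumerate}
\item $\pi^{r*}c=0$.
\item $B$ contains a projective curve.
\item $B$ is not affine.
\end{enumerate}
\end{corollary}

\begin{proof}
If (i) holds, then $\pi^r$ lifts to a morphism $Y\to B$, whose image is a
projective curve. Clearly (ii) implies (iii).

For the remaining implication we use the classical $\PP^1$-bundle $\Sym^2Y\to Y$
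given by addition. Its section $Z=\{\{o,P\}:P\in Y\}$ pulls back to the divisor
$o\times Y+Y\times o$ on $Y\times Y$. Restriction to $o\times Y\cong Z$ shows
that $Z$ has normal sheaf $\O_Y(o)$, so its complement $B'$ is a torsor for
$\O_Y(-o)$. Now $B'=\Sym^2(Y-\{o\})$ is affine, and in particular it is a
non-trivial torsor. As $H^1(Y,\O_Y(-o))$ is one-dimensional, every non-trivial
$\O_Y(-o)$-torsor is isomorphic to $B'$ as a $Y$-scheme.

If (i) fails, the homomorphism $\chi$ of Proposition \ref{key} thus induces a
$Y$-morphism $\pi^{e*}B\to B'$. This morphism is affine, because both schemes are
affine over $Y$. Hence $\pi^{e*}B$ is affine. It is finite and surjective over
$B$, so $B$ is affine by Chevalley's theorem \cite[Exercise III.4.2]{hartshorne}.
\end{proof}

\section{Tight closure and plus closure in the cone}

\subsection{Homogeneous primary ideals}

We can now prove Brenner's theorem, together with his bound for the extension
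which is needed.

\begin{theorem}\label{main}
In Situation \ref{sit}, let $I$ be an $R_+$-primary ideal generated by $n$
homogeneous elements. Then
$$I^*=I^+=I^{\gr}=IS_{n-1}\cap R.$$
\end{theorem}

\begin{proof}
By \eqref{easy} and Lemma \ref{translation} it is enough to show that
$\pi^{(n-1)*}c=0$ for the tightly zero class $c\in H^1(Y,\shR(m))$ of an element
$f\in I^*\cap R_m$. If this were false, Proposition \ref{key} would give a
non-zero class $\chi(\pi^{e*}c)\in H^1(Y,\O_Y(-o))$. This class is tightly zero by
Remark \ref{functorial}, which contradicts Lemma \ref{negative}.
\end{proof}

\subsection{Arbitrary ideals}\label{arbitrary}

For an arbitrary ideal the sheaf of relations lives on the punctured cone. We
replace the point $o$ by the line above it, and linear dependence by the
ascending chain condition. Let $\fom_e=(S_e)_+$ and let
$$U_e=\Spec S_e-\{\fom_e\}=\Spec_Y\bigoplus_{k\in\ZZ}\shL_e^k
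\ \xrightarrow{\ \rho\ }\ Y.$$
The surface $U_e$ is smooth, and $\Gamma(U_e,\O_{U_e})=S_e$. The morphism
$U_{e+1}\to U_e$ is a base change of $\pi$, so it is finite, flat and surjective.

\begin{lemma}\label{cone}
The following hold.
\begin{enumerate}
\item A tightly zero class in $H^1(U_e,\O_{U_e})$ becomes zero on $U_{e+1}$.
\item A tightly zero class in $H^1(U_e,\rho^*\O_Y(-o))$ is zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\shM$ be $\O_Y$ or $\O_Y(-o)$, and let
$$0\neq\eta\in H^1(U_e,\rho^*\shM)=
\bigoplus_{k\in\ZZ}H^1(Y,\shM\otimes\shL_e^k)$$
be tightly zero. On the quasi-affine variety $U_e$ every invertible sheaf embeds
into $\O_{U_e}$, so we may take the multiplier $z$ in $S_e$. Let $z_l$ and
$\eta_k$ be the lowest non-zero components of $z$ and $\eta$. The component of
$z\eta^q$ in degree $l+qk$ is $z_l\eta_k^q$, so $\eta_k$ is tightly zero on $Y$.
Lemma \ref{negative} gives $\deg(\shM\otimes\shL_e^k)\geq0$. Invertible sheaves of
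positive degree on $Y$ have no first cohomology. Hence this degree is zero and
$\eta=\eta_k$.

For $\shM=\O_Y$ this means that $k=0$, and (i) follows from Lemma \ref{mult}. For
$\shM=\O_Y(-o)$ it means that $k\deg\shL_e=1$, which is impossible because
$\deg\shL_e\geq3$.
\end{proof}

We also need duality on the cone. The ring $S_e$ is normal of dimension two,
hence Cohen-Macaulay. Its canonical module is
$\bigoplus_k\Gamma(Y,\omega_Y\otimes\shL_e^k)\cong S_e$. So $S_e$ is Gorenstein and
$H^2_{\fom_e}(S_e)$ is an injective module (see \cite[Sections 3.5 and 3.6]{BH}).
For a finitely generated $S_e$-module $N$ the natural map
\begin{equation}\label{localdual}
H^1(U_e,\widetilde N)=H^2_{\fom_e}(N)\lra
\Hom_{S_e}\bigl(\Hom_{S_e}(N,S_e),H^2_{\fom_e}(S_e)\bigr)
\end{equation}
is therefore bijective: both sides are right exact in $N$, and they agree for
free modules.

\begin{theorem}\label{all}
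In Situation \ref{sit}, let $I\subseteq R$ be any ideal. Then $I^*=IS_e\cap R$ for
all large $e$. In particular $I^*=I^+$.
\end{theorem}

\begin{proof}
Since $I^*$ is finitely generated, it is enough by \eqref{easy} to show that each
$f\in I^*$ lies in some $IS_e$. Let $M$ be the module of relations for generators
$f_1,\ldots,f_n$ of $I$, and consider on $U=U_0$ the sequence
$$0\lra\widetilde M\lra\O_U^n\lra\widetilde I\lra0.$$
Ideals in regular rings are tightly closed \cite[Theorem 4.4]{HH}, so
$f\in\Gamma(U,\widetilde I)$. Put $c=\delta(f)$. The Frobenius of $U$ and the
morphisms $U_e\to U$ are flat, so they pull the sequence back to the
corresponding sequences for $I^{[q]}$ and for $IS_e$. As in Lemma
\ref{translation} it follows that $c$ is tightly zero, and that $f\in IS_e$ as
soon as the pull-back $c_e$ of $c$ to $U_e$ vanishes.

Assume that $c_e\neq0$ for all $e$. We identify an $R$-linear map $M\to S_e$ with
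its extension $M\otimes_RS_e\to S_e$. By \eqref{localdual} there are maps
$\varphi_e:M\to S_e$ with $\varphi_e(c_e)\neq0$ in $H^1(U_e,\O_{U_e})$.

All the sheaves $\shL_e$ have the same fiber at $o$. After choosing a basis $t$ of
this fiber, evaluation at $o$ gives compatible ring homomorphisms $S_e\to K[t]$.
Their kernels are $\fop_e=\bigoplus_k\Gamma(Y,\shL_e^k\otimes\O_Y(-o))$, and
$\widetilde{\fop}_e=\rho^*\O_Y(-o)$ on $U_e$. The map $R\to K[t]$ is surjective,
so $\Hom_R(M,K[t])$ is a Noetherian $R$-module. Let $\bar\varphi_e$ be the element
of this module induced by $\varphi_e$. For some $e$ we have
$\bar\varphi_e=\sum_{j<e}\lambda_j\bar\varphi_j$ with $\lambda_j\in R$, and then
$$\chi=\varphi_e-\sum_{j<e}\lambda_j\varphi_j$$
maps $M$ into $\fop_e$. The classes $\chi(c_e)\in H^1(U_e,\widetilde{\fop}_e)$ and
$\varphi_j(c_j)\in H^1(U_j,\O_{U_j})$ are tightly zero by Remark \ref{functorial}.
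By Lemma \ref{cone} the first is zero, and the others become zero on $U_e$ for
$j<e$. Hence $\varphi_e(c_e)=0$, a contradiction.
\end{proof}

Recall that the Frobenius closure $I^F$ consists of the elements $f$ with
$f^q\in I^{[q]}$ for some $q$. It is contained in $I^*$.

\begin{corollary}
If $Y$ is supersingular, then $I^*=I^F$ for every ideal $I\subseteq R$. This
applies to $K[x,y,z]/(x^3+y^3+z^3)$ for $p\equiv2\bmod3$.
\end{corollary}

\begin{proof}
In this case $\pi$ is purely inseparable, and so is $U_e\to U_0$. Since $R$ is
normal and $S_e$ is finite over $R$, there is $q$ with $s^q\in R$ for all
$s\in S_e$. Thus $f\in IS_e$ implies $f^q\in I^{[q]}$.
\end{proof}

\end{document}
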